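# Rigidity and classification of $p$-adic wavelets and multiresolution analyses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study orthonormal wavelets in $L^2(\mathbb Q_p)$ with no regularity or support assumptions. Every wavelet basis has at least $p-1$ generators, and every basis with exactly $p-1$ generators comes from the Haar multiresolution analysis. In particular, $\psi\in L^2(\mathbb Q_2)$ is a wavelet if and only if $|\widehat\psi|$ is the indicator of $\frac12+\mathbb Z_2$. We also classify all compactly supported wavelet bases, and all wavelet bases arising from multiresolution analyses of finite multiplicity. Finally, the Haar analysis is the only multiresolution analysis in the sense of Shelkovich and Skopina if and only if $p=2$.

## 1. Introduction

Let $\Gamma=\mathbb Z[1/p]$, regarded as a subgroup of both $\mathbb Q_p$ and $\mathbb R$, and let $I_p=\Gamma\cap[0,1)$. Put $\chi(x)=e^{2\pi i\{x\}_p}$ and $\widehat f(\xi)=\int\chi(\xi x)f(x)\,dx$, where $\mathbb Z_p$ has measure $1$.

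Functions $\psi_1,\dots,\psi_r\in L^2(\mathbb Q_p)$ form a *wavelet family* if
$$p^{j/2}\psi_l(p^{-j}x-a),\qquad j\in\mathbb Z,\ a\in I_p,\ 1\le l\le r,$$
is an orthonormal basis of $L^2(\mathbb Q_p)$.

A *multiresolution analysis of multiplicity $d$* is an increasing sequence of closed subspaces $V_j=\{f(p^{-j}\cdot):f\in V_0\}$, with dense union and trivial intersection, such that the $I_p$-translates of some $d$ functions form an orthonormal basis of $V_0$. "MRA" alone means $d=1$, which is the definition of Shelkovich and Skopina [SS]. The single function is then the *scaling function* $\phi$. *Wavelet functions* of the analysis are functions whose $I_p$-translates form an orthonormal basis of $V_1\ominus V_0$. The *Haar MRA* has $V_0=\{f:\operatorname{supp}\widehat f\subset\mathbb Z_p\}$.

### Previous results

Kozyrev [K] found the first wavelet family, with $r=p-1$. Shelkovich and Skopina [SS] derived it from the Haar MRA and described infinite families of wavelets in that MRA for $p=2$. The basic question since then has been whether anything other than Haar exists (see [AS], [ES]). The strongest rigidity results I know are these.

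* Albeverio, Evdokimov and Skopina [AES]: an MRA whose scaling function is locally constant and compactly supported is the Haar MRA.
* Evdokimov and Skopina [ES]: a *band-limited* wavelet family, meaning that all $\widehat\psi_l$ have compact support, is obtained from wavelet functions of the Haar MRA by unitary mixing and regrouping. For such families $p-1$ divides $r$.

### Results

The main theorem has no hypothesis beyond square integrability.

**Theorem A.** *Every wavelet family has $r\ge p-1$. The wavelet families with $r=p-1$ are exactly those of the form*
$$\widehat\psi_l=\theta\sum_{k=1}^{p-1}M_{lk}\mathbf 1_{k/p+\mathbb Z_p},$$
*where $M$ is a unitary matrix and $\theta$ is measurable with $|\theta|=1$. They are all wavelet functions of the Haar MRA.*

In particular, minimal wavelets are always eigenfunctions of the Vladimirov operator, whose symbol is $|\xi|_p^\alpha$.

With more generators there are other bases. Call a finite-dimensional space $K\subset L^2(\mathbb Z_p)$ *refinable* if $1\in K$ and $K\subset K^+$, where
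$$K^+=\{f\in L^2(\mathbb Z_p): f(k+p\,\cdot)\in K\text{ for }k=0,\dots,p-1\}.$$
Then $\dim(K^+\ominus K)=(p-1)\dim K$. Section 5 parametrizes all refinable spaces by finite matrices.

**Theorem B.**

1. *The wavelet families supported in $\mathbb Z_p$ are exactly the orthonormal bases of the spaces $K^+\ominus K$ with $K$ refinable. Every compactly supported wavelet family generates the same basis as one of these.*
2. *Functions $\psi_1,\dots,\psi_r$ are wavelet functions of a multiresolution analysis of finite multiplicity if and only if $\widehat\psi_l=\theta\widehat\eta_l$, where $(\eta_l)$ is a wavelet family supported in $\mathbb Z_p$, $|\theta|=1$, and $\theta(p\xi)=\theta(\xi)$.*
3. *For each $s>0$ there is a compactly supported wavelet family with $r=2(p-1)$ that is Hölder continuous of order $s$ and is not band-limited.*

**Theorem C.**

1. *The Haar MRA is the only MRA in $L^2(\mathbb Q_2)$.*
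2. *For every $p$, an MRA is the Haar MRA under any one of the following conditions: it has wavelet functions; $|\widehat\phi|$ is continuous (for instance $\phi\in L^1$); the set $\{\widehat\phi\neq0\}$ has finite measure.*
3. *For every odd $p$ there are uncountably many MRAs.*

We also characterize all wavelet families, for every $r$, by two equations (Theorem D in Section 3).

Evdokimov [E] has constructed examples outside the class of test functions. I did not have access to that paper. The existence statements B(3) and C(3) may overlap with it, and I claim no priority for those two statements.

The guiding idea is that $I_p$ is an interval in the *real* order on $\Gamma$, and that this interval can be slid. In other words, $I_p$ is a simple quasicrystal in the spirit of Matei and Meyer [MM].

## 2. Preliminaries

Write $e_a(\xi)=\chi(a\xi)$ and $B_k=p^{-k}\mathbb Z_p$. A frequency $a$ ranging over a real interval always ranges over the points of $\Gamma$ in that interval. Identities between functions hold almost everywhere. We identify subspaces with their Fourier images.

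If $J$ is a half-open interval of length $p^k$, then the $e_a$, $a\in J$, are exactly the characters of $B_k$. Parseval's identity therefore gives
$$\sum_{a\in J}|\langle f,e_ag\rangle|^2=|J|\int|f|^2|g|^2 \tag{2.1}$$
whenever $f,g\in L^2$, $f$ is supported in a coset of $B_k$, and $J$ is half-open with length a multiple of $p^k$.

Suppose $\{e_ag_i:a\in[0,1)\}$ is an orthonormal basis of a space $V_0$, with $i$ in a countable set. Put $w=\sum_i|g_i|^2$. Let $P_j$ be the projection onto the dilated space $V_j$, which has the orthonormal basis $p^{-j/2}e_a\,g_i(p^j\cdot)$, $a\in[0,p^j)$. By (2.1), for $j\geq 0$ and $f$ supported in a coset of $\mathbb Z_p$,
$$\|P_jf\|^2=\int|f(\xi)|^2w(p^j\xi)\,d\xi. \tag{2.2}$$
In particular $w\le1$, and $w$ depends only on $V_0$.

Let $\mathcal D$ be the dense space of bounded functions with compact support in $\mathbb Q_p\setminus\{0\}$.

**Lemma 2.1.** *Suppose there are finitely many $g_i$ and $V_0\subset V_1$. Then $w(\xi)\le w(p\xi)$ and $\bigcap V_j=\{0\}$. The union of the $V_j$ is dense if and only if $w(p^n\xi)\to1$ as $n\to\infty$.*

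*Proof.* The first and last assertions follow from (2.2). If $f\in\mathcal D$ is supported in $B_k$, $k\ge0$, then enlarging $[0,p^{-n})$ to $[0,p^k)$ in (2.1) gives
$$\|P_{-n}f\|^2\le p^{k}\int|f(p^n\xi)|^2w(\xi)\,d\xi .$$
This tends to $0$ because $w\in L^1$. ∎

We shall use the Fejér weights
$$\rho_n=p^{-n}\Big|\sum_{k=0}^{p^n-1}e_{k/p^n}\Big|^2 .$$
They equal $p^n$ on $p^n\mathbb Z_p$, and
$$\int|g|^2\rho_n=\|g\|^2\quad\text{if the functions }e_ag,\ a\in[0,1),\text{ are mutually orthogonal.} \tag{2.3}$$

## 3. A characterization of wavelet families

Given unit vectors $\psi_1,\dots,\psi_r\in L^2(\mathbb Q_p)$, put
$$\Psi=(\widehat\psi_1,\dots,\widehat\psi_r)^T,\qquad v_j(\xi)=p^{-j/2}\Psi(p^j\xi).$$
The Fourier transform of the wavelet system is
$$\{e_av_{j,l}: j\in\mathbb Z,\ a\in[0,p^j),\ 1\le l\le r\}. \tag{3.1}$$
A change of variables shows that $\sum_j|v_j|^2$ has integral $r$ over each sphere $|\xi|_p=p^k$. Hence $v(\xi)=(v_j(\xi))_j$ lies in $\ell^2=\ell^2(\mathbb Z;\mathbb C^r)$ for almost every $\xi$. Let $\Lambda(\xi)$ be the unitary operator on $\ell^2$ that multiplies the $j$-th coordinate by $\chi(p^j\xi)$.

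**Theorem D.** *The unit vectors $\psi_l$ form a wavelet family if and only if*
$$\sum_{j\in\mathbb Z}|\Psi(p^j\xi)|^2=1 \tag{C}$$
*and there is a unitary operator $U$ on $\ell^2$, independent of $\xi$, such that*
$$\Lambda(\xi)v(\xi)=Uv(\xi). \tag{U}$$
*In that case $U$ commutes with the shift on $\ell^2$.*

This plays the role of the Gripenberg–Wang equations on the line (see [HW]). Part of the necessity of (U), namely that $\psi_l(\cdot-1)$ is a combination of dilates of the generators, was observed in [ES].

*Proof.* Fix $f\in\mathcal D$ supported in $B_k$. Let $\mu_j$ be the measure on $\mathbb R$ with mass $\sum_l|\langle f,e_av_{j,l}\rangle|^2$ at each $a\in\Gamma$. By (2.1),
$$\mu_j([t,t+p^k))=p^k\int|f|^2|v_j|^2\qquad(t\in\mathbb R). \tag{3.2}$$
So $\sum_j\mu_j$ is locally finite. Put $N(s)=\sum_j\mu_j([s,s+p^j))$.

*A wavelet family satisfies (U).* Multiplying the basis (3.1) by $e_s$, $s\in\Gamma$, gives another orthonormal basis. Thus $N(s)=\|f\|^2$ for $s\in\Gamma$.

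Let $s=p^{-n}\downarrow0$ in $\mathbb R$. For $j<0$ the intervals $[s,s+p^j)$ stay in $[0,2)$. For $j\ge0$ they stay in $[0,p^j)\cup[1,1+p^j)$. Dominated convergence therefore applies and gives
$$\sum_j\mu_j((0,p^j])=\|f\|^2 .$$
Hence the system $\{e_av_{j,l}:a\in(0,p^j]\}$ satisfies Parseval's identity on $\mathcal D$. It is orthonormal, because any two of its members lie in a common shifted basis. So it is an orthonormal basis.

Comparing it with (3.1), we see that $\{v_{j,l}\}$ and $\{e_{p^j}v_{j,l}\}$ are orthonormal bases of the same subspace. The transition matrix is a unitary $U$ satisfying (U). Its blocks $\int e_{p^j}v_jv_i^*$ depend only on $j-i$, so $U$ commutes with the shift.

*Under (U), Parseval's identity is equivalent to (C).* Integrating (U) against $\bar fe_a$ and taking norms gives
$$\sum_j\mu_j(\{a+p^j\})=\sum_j\mu_j(\{a\}).$$
For real $s<t$ we have
$$N(s)+\sum_j\mu_j([s+p^j,t+p^j))=\sum_j\mu_j([s,t))+N(t).$$
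The two sums are finite and equal, so $N$ is constant. By Fubini's theorem and (3.2),
$$N(0)=p^{-k}\int_0^{p^k}N(s)\,ds=p^{-k}\sum_j\int_0^{p^j}\mu_j([t,t+p^k))\,dt=\int|f(\xi)|^2\sum_j|\Psi(p^j\xi)|^2\,d\xi .$$
Thus (3.1) is a Parseval frame if and only if (C) holds. A Parseval frame of unit vectors is an orthonormal basis. ∎

## 4. Proof of Theorem A

The families displayed in Theorem A are wavelet families. Indeed, their $I_p$-translates form an orthonormal basis of the space of functions with Fourier support in $\{|\xi|_p=p\}$.

Now let $\psi_1,\dots,\psi_r$ be any wavelet family, and put
$$\sigma(\xi)=\sum_{j<0}|\Psi(p^j\xi)|^2=\sum_{j<0}p^j|v_j(\xi)|^2 .$$
Integration and (C) give
$$\int\sigma=\frac r{p-1},\qquad \sigma(p^n\xi)\uparrow1\quad(n\to\infty). \tag{4.1}$$
If $f$ is supported in a coset of $B_N$, then (2.1) applies to every scale $j\ge N$. Subtracting these scales from Parseval's identity gives
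$$\sum_{j<N}\ \sum_{a\in[0,p^j)}\sum_l|\langle f,e_av_{j,l}\rangle|^2=\int|f(\xi)|^2\sigma(p^N\xi)\,d\xi. \tag{4.2}$$

### Step 1: $\sigma>0$ almost everywhere on $\mathbb Z_p$

Suppose not. Choose $\eta\in\mathbb Z_p$ at which (C) and (U) hold and $\sigma(\eta)=0$. Then $v_j(\eta)=0$ for $j<0$, so $Uv(\eta)=\Lambda(\eta)v(\eta)=v(\eta)$. Define
$$F(\xi)=\sum_{j\ge0}\sum_{k=0}^{p^j-1}e_k(\xi)\,\langle v_j(\xi),v_j(\eta)\rangle .$$
This is an expansion in the basis (3.1), so $\|F\|^2=\sum_{j\ge0}p^j|v_j(\eta)|^2=1$. By Cauchy–Schwarz the series converges absolutely and $|F|^2\le1-\sigma$. Moreover,
$$(\chi(\xi)-1)F(\xi)=\langle\Lambda(\xi)v(\xi)-v(\xi),v(\eta)\rangle=\langle Uv(\xi),Uv(\eta)\rangle-\langle v(\xi),v(\eta)\rangle=0.$$
Thus $F$ is supported in $\mathbb Z_p$, and $1\le\int_{\mathbb Z_p}(1-\sigma)$. So $\sigma=0$ on $\mathbb Z_p$, contradicting (4.1).

### Step 2: the bound $r\ge p-1$ and the case of equality

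Fix $N\ge1$. By Step 1 we can define
$$u_j=\mathbf 1_{B_N}\,v_j\big/\sqrt{\sigma(p^N\cdot)}\qquad(j<N).$$
The functions $f\sqrt{\sigma(p^N\cdot)}$, $f\in L^2(B_N)$, are dense in $L^2(B_N)$. So (4.2) says that $\{e_au_{j,l}:j<N,\ a\in[0,p^j)\}$ is a Parseval frame of $L^2(B_N)$. In particular $\|u_{j,l}\|\le1$. Since $\sum_{j<N}p^j|u_j|^2=\mathbf 1_{B_N}$,
$$p^N=\sum_{j<N}p^j\sum_l\|u_{j,l}\|^2\le\frac{r\,p^N}{p-1}.$$
This proves $r\ge p-1$.

**From now on $r=p-1$.** Then every $u_{j,l}$ has norm $1$, so the frame is orthonormal. On $B_N$ we have
$$\sigma\le\frac{\sigma}{\sigma(p^N\cdot)}=1-\sum_{j=0}^{N-1}p^j|u_j|^2 .$$
Applying (2.3) to $\mathbf 1_{B_N}$ and to the $u_{j,l}$ with $j\ge0$ gives
$$\int_{B_N}\sigma\rho_n\le p^N-(p-1)\sum_{j=0}^{N-1}p^j=1 .$$
Hence $\int\sigma\rho_n\le1$ for every $n$.

Put $\varepsilon_n=\int_{\mathbb Z_p}(1-\sigma(p^n\xi))\,d\xi$, which tends to $0$ by (4.1). Over $p^n\mathbb Z_p$, the integral of $(1-\sigma)\rho_n$ is $\varepsilon_n$ and that of $\sigma\rho_n$ is $1-\varepsilon_n$. So the integral of $\sigma\rho_n$ over the complement is at most $\varepsilon_n$. Therefore
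$$\int\min(\sigma,1-\sigma)\,\rho_n\le2\varepsilon_n\longrightarrow0. \tag{4.3}$$

### Step 3: a dense set of test vectors

Call $y\in\ell^2$ *good* if $\sum_{j<0}p^{-j}|y_j|^2<\infty$.

**Claim.** *The vectors $y$ for which both $y$ and $Uy$ are good are dense in $\ell^2$.*

Identify $\ell^2$ with $L^2(\mathbb T;\mathbb C^r)$ by $y\mapsto\sum y_jz^j$. Then $U$ is multiplication by a unitary matrix function $U(z)$. Let $v_\xi(z)$ correspond to $v(\xi)$. We consider only those $\xi$ for which $v(\xi)\in\ell^2$ and (C), (U) hold.

The $v_\xi$ span a dense subspace. Indeed, if $y$ is orthogonal to all of them, then $\sum\bar y_{j,l}v_{j,l}=0$, and $y=0$ by orthonormality.

It follows that there are $\xi_1,\dots,\xi_r$ for which the matrix $\mathcal V=(v_{\xi_1},\dots,v_{\xi_r})$ is invertible on a subset of $\mathbb T$ of positive measure. To see this, take a largest collection of $v_\xi$ that is linearly independent on some set $Z$ of positive measure. Every other $v_\xi(z)$ lies in its span for almost every $z\in Z$. If the collection had fewer than $r$ members, a measurable unit vector field on $Z$ orthogonal to that span would contradict density.

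Let $\mathbb A=\{1<|z|<\sqrt p\}$. By (C), $\sum_{j\ge0}p^j|v_j(\xi)|^2\le1$. So each entry of $\mathcal V$ is a sum of a function in $H^2(|z|<\sqrt p)$ and a function in $H^2(|z|>1)$. By (U), the same is true of $U\mathcal V$.

Every $H^2$ function on a disc becomes bounded after multiplication by a suitable bounded outer function. Taking the product of finitely many such multipliers, we find $b\in H^\infty(\mathbb A)$, nonzero almost everywhere on $\mathbb T$, such that $b\mathcal V$ and $bU\mathcal V$ have entries in $H^\infty(\mathbb A)$.

Put $\delta=\det(b\mathcal V)\in H^\infty(\mathbb A)$. It is not identically zero, so by boundary uniqueness it is nonzero almost everywhere on $\mathbb T$. The matrix
$$\delta U=(bU\mathcal V)\operatorname{adj}(b\mathcal V)$$
also has entries in $H^\infty(\mathbb A)$.

The Laurent coefficients of a function in $H^\infty(\mathbb A)$ satisfy $\sum_{j>0}p^j|c_j|^2<\infty$, and complex conjugation on $\mathbb T$ reverses the indices. Hence, for every vector trigonometric polynomial $q$, both
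$$y=(\delta U)^*q\qquad\text{and}\qquad Uy=\bar\delta q$$
are good. The functions $\bar\delta q$ are dense, which proves the Claim.

### Step 4: $U$ is block diagonal

Let $y$ and $y'=Uy$ be good, and put
$$G(\xi)=\sum_{j\ge0}\langle v_j(\xi),y_j\rangle,\qquad G'(\xi)=\sum_{j\ge0}e_{p^j}(\xi)\langle v_j(\xi),y_j'\rangle .$$
Cauchy–Schwarz gives $|G-G'|^2\le C(1-\sigma)$, with $C$ depending on $y$.

By (U), $\langle v(\xi),y\rangle=\langle\Lambda(\xi)v(\xi),y'\rangle$. So $G-G'$ is also the negative of the corresponding difference of sums over $j<0$. Since $y$ and $y'$ are good, Cauchy–Schwarz gives $|G-G'|^2\le C\sigma$. Now (4.3) implies
$$\int|G-G'|^2\rho_n\longrightarrow0 .$$

Let $\Pi$ be the projection of $\ell^2$ onto the coordinates $j\ge0$. For distinct $a\in[0,1)$, the functions $e_aG$ are built from disjoint subsets of the basis (3.1). The same holds for the functions $e_{a-1}G'$. By (2.3), for every $n$,
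$$\int|G|^2\rho_n=\|\Pi y\|^2,\qquad\int|G'|^2\rho_n=\|\Pi Uy\|^2 .$$
So $\|\Pi y\|=\|\Pi Uy\|$ on a dense set, and $U$ commutes with $\Pi$. Since $U$ also commutes with the shift, it is block diagonal. Equation (U) becomes
$$\chi(\xi)\Psi(\xi)=U_0\Psi(\xi)$$
for a constant unitary matrix $U_0$.

### Step 5: conclusion

A constant unitary change of generators preserves wavelet families, so we may assume $U_0$ is diagonal. Then each $\widehat\psi_l$ is supported in a level set of $\chi$, that is, in a coset $c_l+\mathbb Z_p$. It has norm $1$, and modulus at most $1$ by (C). So it has modulus $1$ on that coset.

By (C), these cosets are distinct and none equals $\mathbb Z_p$. Integrating (C) over $|\xi|_p=1$ gives
$$\sum_{l=1}^{p-1}|c_l|_p^{-1}=\int\frac{|\Psi(\xi)|^2}{|\xi|_p}\,d\xi=\frac{p-1}p .$$
Each term is at most $1/p$, so $|c_l|_p=p$ for every $l$. This proves Theorem A. ∎

## 5. Proof of Theorem B

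**Part 1.** For a closed subspace $K\subset L^2(\mathbb Z_p)$, let $V(K)$ be the orthogonal sum of its $I_p$-translates. These translates have disjoint supports. Since $pI_p=I_p+\{0,\dots,p-1\}$, the first dilate of $V(K)$ is $V(K^+)$.

If $K$ is refinable, the dilates of $V_0=V(K)$ increase and contain the Haar spaces. By Lemma 2.1 they form a multiresolution analysis of multiplicity $\dim K$. We have $V_1\ominus V_0=V(K^+\ominus K)$, so every orthonormal basis of $K^+\ominus K$ is a wavelet family.

Conversely, let $(\psi_l)$ be a wavelet family supported in $\mathbb Z_p$. The basis elements of scales $j\ge0$ are the $I_p$-translates of the functions
$$p^{j/2}\psi_l\big((x-k)/p^j\big),\qquad j\ge0,\quad k=0,\dots,p^j-1.$$
These functions lie in $L^2(\mathbb Z_p)$. Let $K$ be their orthogonal complement there, with orthonormal basis $(\phi_i)$. Then the negative scales span $V(K)$.

By (2.2) and (4.2), $\sum_i|\widehat\phi_i|^2=\sigma$. Hence $\dim K=r/(p-1)$ is finite. Each $\widehat\phi_i$ is constant on $\mathbb Z_p$, so (4.1) forces $\sigma=1$ there. This says $\sum_i|\langle\phi_i,1\rangle|^2=1$, so $1\in K$.

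The scales $j\le0$ span both $V(K^+)$ and $V(K\oplus\operatorname{span}\{\psi_l\})$. Thus $K^+=K\oplus\operatorname{span}\{\psi_l\}$, as required.

Finally, suppose the $\psi_l$ are supported in $B_N$, $N\ge0$. Then the functions $p^{N/2}\psi_l((x-k)/p^N)$, $k=0,\dots,p^N-1$, are supported in $\mathbb Z_p$ and generate the same system. This regrouping is also used in [ES].

**Part 2.** A unimodular multiplier with $\theta(p\xi)=\theta(\xi)$ commutes with translations and dilations. Together with Part 1 this proves sufficiency.

For necessity, let $(g_i)$ list the Fourier transforms of the scaling functions together with all $e_kv_{j,l}$, where $j\ge0$ and $k=0,\dots,p^j-1$. Then $\{e_ag_i:a\in[0,1)\}$ is an orthonormal basis of $L^2(\mathbb Q_p)$. Let $\mathcal M$ be the closed span of the $g_i$. For $0<a<1$,
$$\langle e_1g_i,e_ag_{i'}\rangle=\langle e_{1-a}g_i,g_{i'}\rangle=0 .$$
Hence $e_1\mathcal M\subset\mathcal M$.

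The indicator of $c+\mathbb Z_p$ is the bounded pointwise limit of $n^{-1}\sum_{k=0}^{n-1}\chi(-kc)e_k$. So $\mathcal M$ is the direct sum of the spaces $\mathcal M_c=\mathcal M\cap L^2(c+\mathbb Z_p)$, and each is nonzero by completeness. For $h,h'\in\mathcal M_c$, all nontrivial Fourier coefficients of $h\overline{h'}$ on the coset vanish, so $h\overline{h'}$ is constant there.

It follows that there is a unimodular function $\vartheta$ such that every element of $\mathcal M$ is a constant multiple of $\vartheta$ on each coset. This applies to the components of $\Psi(p^j\cdot)$ for every $j\ge0$. In particular $|\Psi|$ is constant on $\mathbb Z_p$, hence zero there by (C).

So $n(\xi)=\max\{j:\Psi(p^j\xi)\ne0\}$ is well defined almost everywhere. Let $\theta(\xi)$ be the phase of the first nonzero coordinate of $\Psi(p^{n(\xi)}\xi)$. Then $\theta(p\xi)=\theta(\xi)$. On a coset where $\Psi\neq0$, the function $n$ is a nonnegative constant, and $\theta/\vartheta$ is constant.

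Thus $\Psi/\theta$ is constant on every coset of $\mathbb Z_p$. Its inverse Fourier transform is a wavelet family supported in $\mathbb Z_p$.

**Part 3.** Let $h$ be a nonconstant function on $\{0,\dots,p-1\}$. For $x=\sum_{n\ge0}x_np^n\in\mathbb Z_p$, put
$$f(x)=\sum_{n\ge0}p^{-sn}h(x_n).$$
Then $f(k+px)=h(k)+p^{-s}f(x)$, so $K=\operatorname{span}\{1,f\}$ is refinable. All functions in $K^+$ are Hölder of order $s$.

If the resulting $2(p-1)$ wavelets were band-limited, $\sigma$ would have compact support, and so would $\widehat f$. This is impossible because $f$ is not locally constant. ∎

For $s=1$ and $h(k)=k$, these are Alpert's piecewise linear multiwavelets [Al], transported to $\mathbb Z_p$ by reversing digits.

**All refinable spaces.** Let $F$ be a column vector listing an orthonormal basis of $K\ominus\mathbb C1$. Refinability means that
$$F(k+px)=C_kF(x)+b_k\qquad(k=0,\dots,p-1) \tag{5.1}$$
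for some matrices $C_k$ and vectors $b_k$. Put $\mathcal T(Y)=p^{-1}\sum_kC_kYC_k^*$. The data that occur are exactly those satisfying
$$\sum_kb_k=0,\qquad \mathcal T(I)+p^{-1}\sum_kb_kb_k^*=I,\qquad\mathcal T^n(I)\to0 .$$

The first two conditions follow from mean zero and orthonormality. The third holds because $\mathcal T^n(I)$ is the Gram matrix of $F$ minus its averages over cosets of $p^n\mathbb Z_p$. Conversely, iterate (5.1) starting from $0$. This produces a mean-zero martingale with Gram matrices $I-\mathcal T^n(I)$, whose $L^2$ limit is an orthonormal solution of (5.1).

## 6. Uniqueness of the MRA: Theorem C(1) and C(2)

A series $\sum g_ae_a$ with $(g_a)\in\ell^2$ and frequencies in a bounded real interval converges in $L^2$ of every ball. Its sum is nonzero unless all $g_a$ vanish, because the $e_a$ involved are orthogonal on large balls.

**Lemma 6.1.** *If $g=\sum_{a\in[0,L]}g_ae_a$ with $0\ne(g_a)\in\ell^2$, then the zero set of $g$ in $\mathbb Q_p$ has measure at most $L$.*

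*Proof.* After a translation, assume $|g|\ge\delta>0$ on a set $Y\subset\mathbb Z_p$ of positive measure. Put
$$G(\xi,z)=\sum_ag_ae^{2\pi iaz}e_a(\xi).$$
The $n$-th Taylor coefficient in $z$ has $L^2(\mathbb Z_p)$ norm at most $C(2\pi L)^n/n!$. So the Taylor series defines an entire function $G(\xi,\cdot)$ for almost every $\xi\in\mathbb Z_p$. It satisfies
$$G(\xi,\gamma)=g(\xi+\gamma)\quad(\gamma\in\Gamma),\qquad\|G(\cdot,z)\|_{L^2(\mathbb Z_p)}\le Ce^{2\pi L\max(0,-\operatorname{Im}z)} .$$

Let $Z$ be a bounded measurable subset of the zero set of $g$. Let $n_\xi(t)$ count the $\gamma\in\Gamma\cap[-t,t]$ with $\xi+\gamma\in Z$. Apply Birkhoff's theorem to the ergodic map $\xi\mapsto\xi+1$ on each of the finitely many cosets of $\mathbb Z_p$ that meet $Z$. This gives $n_\xi(t)/t\to2|Z|$ almost everywhere.

For $\xi\in Y$, Jensen's formula gives
$$\int_0^R\frac{n_\xi(t)}t\,dt\le\frac1{2\pi}\int_0^{2\pi}\log|G(\xi,Re^{i\omega})|\,d\omega-\log\delta .$$
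By concavity of the logarithm, the average of the right side over $Y$ is at most $2LR+O(1)$. Divide by $R$ and use Fatou's lemma to get $|Z|\le L$. ∎

Now fix an MRA, and put $w=|\widehat\phi|^2$ and $S=\{w>0\}$. We know that $w\le1$, $\int w=1$ and $w(p^n\xi)\uparrow1$. If $w=1$ on $\mathbb Z_p$, or if $w=0$ off $\mathbb Z_p$, then $w=\mathbf 1_{\mathbb Z_p}$ and the MRA is the Haar MRA.

**If there are wavelet functions.** By (2.2), $\sum_l|\widehat\psi_l(\xi)|^2=w(p\xi)-w(\xi)$. Integrating shows that there are exactly $p-1$ of them, and Theorem A applies.

**If $w$ is continuous.** Then $w(0)=1$. Let $\gamma\in\Gamma\setminus\mathbb Z$. On $\gamma+p^n\mathbb Z_p$ the function $p^{-n}\rho_n$ is constant, and this constant tends to $(\sin\pi\gamma/\pi\gamma)^2>0$. Since $\int w\rho_n=1$ by (2.3),
$$1\ge w(0)+w(\gamma)\Big(\frac{\sin\pi\gamma}{\pi\gamma}\Big)^2 .$$
So $w$ vanishes on $\Gamma\setminus\mathbb Z$, which is dense in $\mathbb Q_p\setminus\mathbb Z_p$.

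**If $|S|<\infty$.** Since $\phi\in V_n$, we have $\widehat\phi=m_n\widehat\phi(p^n\cdot)$, where $m_n$ is a nonzero $\ell^2$ series with frequencies in $[0,p^n)$. It vanishes on $p^{-n}S\setminus S$. Lemma 6.1 gives $(p^n-1)|S|\le p^n$ for all $n$. Hence $|S|\le1$ and $w=\mathbf 1_S$.

By (2.2), $V_0=L^2(S)$ on the Fourier side. The function $e_1\widehat\phi$ lies in this space and is orthogonal to $e_a\widehat\phi$ for $0<a<1$. So it is a multiple of $\widehat\phi$. Therefore $S$ is a single coset, and that coset is $\mathbb Z_p$ because $w(p^n\xi)\to1$. This completes C(2).

**The case $p=2$.** By the previous case we may assume $|S|=\infty$. For each $b\in[0,1)$, the inclusion $V_0\subset V_1$ gives
$$e_b\widehat\phi=2^{-1/2}m_b\,\widehat\phi(2\,\cdot),$$
where the series $m_b$ have frequencies in $[0,2)$ and their coefficient sequences are orthonormal.

Write $m_0=\sum c_ae_a$. The series $e_bm_0-m_b$ vanishes on a set of infinite measure, so all its coefficients vanish by Lemma 6.1. Taking $b=2-a$ shows that $c_a=0$ for $1<a<2$. Orthonormality shows that $t_b=\sum_ac_{a+b}\bar c_a$ vanishes for $0<|b|<1$. Consequently
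$$\int_{\mathbb Z_2}|m_0|^2\,\overline{e_b}=t_b+t_{b-1}=0\qquad(0<b<1).$$
So $|m_0|$ is constant on $\mathbb Z_2$, and $w(\xi)=\lambda w(2\xi)$ there for a constant $\lambda$. Since $w(2^n\xi)\to1$, we get $\lambda=1$ and $w=1$ on $\mathbb Z_2$. This proves C(1). ∎

## 7. Non-Haar MRAs for odd $p$: Theorem C(3)

We perturb the squared modulus of the Haar mask by a discontinuous function that tends to zero at the origin. The construction takes place on the compact group $X$ dual to the discrete group $\Gamma$.

### Functions on $X$

Denote the characters of $X$ also by $e_a$, $a\in\Gamma$. The *spectrum* of a function on $X$ is the set of its nonzero Fourier frequencies. Let $H^\infty(X)$ be the algebra of bounded functions with spectrum in $[0,\infty)$. It is closed under bounded convergence in measure.

For real $u\in L^2(X)$, put $Hu=\widehat u(0)+2\sum_{a>0}\widehat u(a)e_a$, so that $\operatorname{Re}Hu=u$. We use the following standard fact.

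**(F)** *If $u\ge c$, and $\Phi$ is bounded and holomorphic on $\operatorname{Re}z>c'$ for some $c'<c$, then $\Phi(Hu)\in H^\infty(X)$.*

To prove it, approximate $u$ in $L^2$ by trigonometric polynomials $u_n\ge c$, using convolution with nonnegative polynomial kernels. By Runge's theorem $\Phi(Hu_n)\in H^\infty(X)$. These functions converge boundedly in measure to $\Phi(Hu)$.

For a bounded $f$ on $X$ with bounded spectrum, let $f^\flat=\sum\widehat f(a)e_a$, regarded as a function on $\mathbb Q_p$. This map preserves complex conjugation. It also preserves products, as one sees by comparing Fourier coefficients on large balls.

Define a homomorphism $\iota:\mathbb Q_p\times\mathbb R\to X$ by $e_a(\iota(\xi,t))=\chi(a\xi)e^{2\pi iat}$. Integrating characters shows that $\iota$ carries product measure on $\mathbb Z_p\times[n,n+1)$ to Haar measure, for each integer $n$.

### The perturbation

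Choose $\alpha\in(0,1)$ with $\tan(\pi\alpha/2)\le1/(2p)$. For $k\ge1$ let
$$\Omega_k=\{x\in X:|\arg e_{p^{-k}}(x)|\le2\pi k^2p^{-k}\}.$$
This set has measure at most $2k^2p^{-k}$. It contains $\iota(\xi,t)$ whenever $\xi\in p^k\mathbb Z_p$ and $|t|\le k^2$. Put
$$u=1+\sum_{k\ge1}k^{2/\alpha}\mathbf 1_{\Omega_k}\in L^2(X),\qquad E_0=(Hu)^{-\alpha}.$$
By (F), $E_0\in H^\infty(X)$. Also $|E_0|\le1$, $|\arg E_0|\le\pi\alpha/2$, and $|E_0|\le k^{-2}$ on $\Omega_k$.

Fix $\tau\in(0,\frac12]$, let $\kappa(t)=(\sin\pi t/\pi t)^2$, and set
$$E(x)=\tau\int_{\mathbb R}E_0(x+\iota(0,t))\,\kappa(t)\,dt .$$
The function $\kappa$ is a probability density with Fourier transform supported in $[-1,1]$. So $E$ has spectrum in $[0,1]$, and
$$|E|\le\tfrac12,\qquad|\operatorname{Im}E|\le\frac{\operatorname{Re}E}{2p}.$$
Since $\operatorname{Re}E_0\ge\cos(\pi\alpha/2)|Hu|^{-\alpha}$, we have $\log\operatorname{Re}E_0\in L^2(X)$. Jensen's inequality then gives $\log\operatorname{Re}E\in L^2(X)$.

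On $\mathbb Z_p$ we have
$$E^\flat(\xi)=\tau\int E_0(\iota(\xi,t))\,\kappa(t)\,dt .$$
Indeed, this holds when $E_0$ is replaced by a character, and both sides are continuous maps from $L^2(X)$ to $L^2(\mathbb Z_p)$. Splitting the integral at $|t|=k^2$ gives
$$0<\operatorname{Re}E^\flat\le\tfrac12\ \text{ on }\mathbb Z_p,\qquad|E^\flat|\le k^{-2}\ \text{ on }p^k\mathbb Z_p. \tag{7.1}$$

### The mask

Define
$$R=1+2\operatorname{Re}\Big[(1-E)\sum_{k=1}^{p-2}\Big(1-\frac kp\Big)e_k+\frac1p(1-\bar E)\,e_{p-1}\Big].$$
Because $p\ge3$, the function $R$ has mean $1$ and spectrum in $\{0\}\cup\{1\le|a|\le p-1\}$. Here $|a|$ is the real absolute value. Comparing with the Fejér kernel gives
$$R\ge(1-\operatorname{Re}E)\,\frac1p\Big|\sum_{k=0}^{p-1}e_k\Big|^2+\operatorname{Re}E-(p-1)|\operatorname{Im}E|\ge\tfrac12\operatorname{Re}E .$$
So $\log R\in L^2(X)$.

We factor $R$ in the manner of Helson and Lowdenslager [HL]. For $\varepsilon\ge0$ put $m_\varepsilon=\exp(\frac12H\log(R+\varepsilon))$, so that $|m_\varepsilon|^2=R+\varepsilon$. By (F), $m_\varepsilon\in H^\infty(X)$, and $1/m_\varepsilon\in H^\infty(X)$ when $\varepsilon>0$. Hence
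$$e_{p-1}\overline{m_\varepsilon}=e_{p-1}(R+\varepsilon)/m_\varepsilon\in H^\infty(X)\qquad(\varepsilon>0).$$
As $\varepsilon\to0$, $m_\varepsilon$ converges boundedly in measure to $m=m_0$. So $m$ has spectrum in $[0,p-1]$, and $|m|^2=R$.

### The scaling function

Put $W=R^\flat/p=|m^\flat|^2/p$. On $\mathbb Z_p$ we have
$$W=1-(1-1/p)\operatorname{Re}E^\flat. \tag{7.2}$$
By (7.1), the product $w(\xi)=\prod_{k\ge0}W(p^k\xi)$ converges. It satisfies $w(p^n\xi)\to1$, and $w\ge c$ on $\mathbb Z_p$ for some $c>0$.

Define $\widehat\phi=\sqrt w$ on $|\xi|_p=1$, and extend it in both directions by
$$\widehat\phi(\xi)=p^{-1/2}m^\flat(\xi)\,\widehat\phi(p\xi). \tag{7.3}$$
This is possible because $m^\flat\ne0$ on $\mathbb Z_p$. Then $|\widehat\phi|^2=w$.

We check orthonormality by Cohen's dominated convergence argument [Co]. For $f$ on $X$, let $Df=\sum\widehat f(a)e_{pa}$, which is $f$ composed with an automorphism. Put $R_1=R$ and $R_{n+1}=R\cdot DR_n$. By induction, $R_n$ has mean $1$ and spectrum in $\{0\}\cup\{1\le|a|\le p^n-1\}$. So the functions
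$$w_n=p^{-n}R_n^\flat\,\mathbf 1_{B_n}=\mathbf 1_{B_n}\prod_{k=0}^{n-1}W(p^k\cdot)$$
satisfy $\int w_ne_b=\delta_{b,0}$ for $b\in(-1,1)$.

We have $w_n\to w$, so $w\in L^1$ by Fatou's lemma. On $B_n$ we have $w=w_n\,w(p^n\cdot)$, so $w_n\le w/c$. Dominated convergence gives $\int we_b=\delta_{b,0}$ for $b\in(-1,1)$. Thus the $I_p$-translates of $\phi$ are orthonormal.

For $b\in[0,1)$, the series $e_bm^\flat$ has frequencies in $[0,p)$. So (7.3) gives $V_0\subset V_1$, and by Lemma 2.1 we obtain an MRA.

The MRA determines $w$, and hence determines $W=w/w(p\,\cdot)$ on $\mathbb Z_p$. By (7.1) and (7.2), different values of $\tau$ give different MRAs, and none is the Haar MRA. ∎

By C(2), these MRAs have no wavelet functions. So for odd $p$ the axioms of [SS] do not by themselves produce a wavelet basis, in contrast with the real line.

## 8. What remains open

The results above classify explicitly all minimal families, all compactly supported families, and all families arising from a multiresolution analysis of finite multiplicity. For an arbitrary family with $r>p-1$, I obtain only the criterion of Theorem D. I expect that every such family, after regrouping, has the form in Theorem B(2). This would imply that $p-1$ always divides $r$. Neither statement is proved here.
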